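\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bd}{\partial}
\newcommand{\nbhd}{\operatorname{Nb}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Brunnian Theta Curves Are Anannular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\theta$-curve in $S^3$ is Brunnian if it is knotted although its three cycles are not. Chan Palomo and Taylor showed that its exterior contains no essential annulus provided it contains no essential torus, and asked whether the proviso is needed. We show that it is not. More generally, we locate the essential annuli in the exterior of any genus two handlebody knot with $\bd$-irreducible exterior and a spine containing two unknotted cycles. Each annulus misses the meridian of the separating edge of some handcuff spine having these two knots as its loops. Up to reflection there is exactly one exception, the $(3,4)$ torus knot with a chord attached. The main tools are a sutured manifold theorem of Taylor, the annulus classification of Koda, Ozawa and Wang, and Cho's theorem on primitive discs.
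\end{abstract}

\maketitle

\section{Introduction}

A knotted $\theta$-curve in $S^3$ whose three cycles are all unknots is called \emph{Brunnian}. The classical example is Kinoshita's, and many others are constructed in \cite{Involve}. To understand the geometry of their exteriors, one needs to know which essential discs, annuli and tori can occur. Ozawa and Tsutsumi \cite{OT} proved that there is never an essential disc. Essential tori do occur \cite{Involve}. Chan Palomo and Taylor \cite[Theorem 1.1]{CT} showed that there is no essential annulus when there is no essential torus, and asked \cite[Question 1.7]{CT} whether a toroidal example can contain one.

\subsection{Annuli in the exteriors of Brunnian $\theta$-curves}
Our first result answers that question.

\begin{theorem}\label{main}
The exterior of every Brunnian $\theta$-curve is anannular.
\end{theorem}

So part of the exterior is always hyperbolic with geodesic boundary.

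\begin{corollary}
Let $N$ be the exterior of a Brunnian $\theta$-curve, and let $N_0$ be the piece of its torus decomposition containing $\bd N$. Then $N_0$, with its boundary tori removed, has a complete finite volume hyperbolic metric in which $\bd N$ is totally geodesic.
\end{corollary}

\begin{proof}
The manifold $N_0$ is irreducible, $\bd$-irreducible, atoroidal and not Seifert fibered. In particular, it has no essential annulus with both ends on tori. An essential annulus with both ends on $\bd N$ would be essential in $N$. Each torus of $\bd N_0$ bounds a nontrivial knot exterior $M\subset N$. If an essential annulus $B$ joined $\bd N$ to $\bd M$, the frontier of a regular neighborhood of $B\cup M$ would be an essential annulus in $N$. Thus $N_0$ is anannular, and Thurston's hyperbolization theorem \cite{Thurston} applies.
\end{proof}

\subsection{Handlebody knots with two unknotted cycles}
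We deduce Theorem \ref{main} from an analysis that uses only two of the three unknots. One sporadic example appears in it.

Identify a Heegaard torus of $S^3$ with $\R^2/\Z^2$, so that vertical circles bound discs on one side and horizontal circles bound discs on the other. The line through the origin with direction $(3,4)$ is a $(3,4)$ torus knot. It meets the horizontal circle $y=0$ at $x=0,\frac14,\frac12,\frac34$. Let $D$ be the meridian disc bounded by that circle, and let $\psi\subset D$ be the chord from $x=0$ to $x=\frac12$. Let $\Theta$ be the union of the torus knot and $\psi$.

\begin{theorem}\label{two unknots}
Let $V\subset S^3$ be a genus two handlebody with $\bd$-irreducible exterior. Let $b,b'$ be disjoint nonparallel meridians of $V$, and suppose that cutting $V$ along either one leaves an unknotted solid torus. Then exactly one of the following holds:
\begin{enumerate}
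\item For every essential annulus $Q$ in the exterior of $V$, there is a separating meridian of $V$ that is disjoint, up to isotopy, from $b$, $b'$ and $\bd Q$.
\item A homeomorphism of $S^3$ takes $V$ to a regular neighborhood of $\Theta$, and takes $b,b'$ to the meridians of the two edges of the torus knot.
\end{enumerate}
\end{theorem}

The hypotheses hold for every Brunnian $\theta$-curve, handcuff curve and 2-bouquet. In Conclusion (1), the three meridians are dual to a handcuff spine with unknotted loops. Annuli of this kind exist \cite[Figure 2]{CT}. For Brunnian handcuff curves, whose loops form the unlink, Conclusion (1) is in \cite[Proposition 7.1]{CT}. The graph $\Theta$ shows that Theorem \ref{main} needs all three unknots, even when the exterior is $\bd$-irreducible.

\subsection{Questions}
Several of our tools are special to genus two, and we have not been able to decide the following.

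\begin{question}
Can the exterior of a minimally knotted $\theta_n$-curve, $n\geq 4$, contain an essential annulus? What about other 2-connected planar graphs of first Betti number at least three?
\end{question}

We also leave open the conjecture, recorded in \cite{CT}, that Brunnian $\theta$-curves are determined by their complements. Corollary \ref{complements} shows that the only obstruction to extending a homeomorphism of exteriors is homological.

\section{Definitions and Conventions}

We write $\nbhd(\cdot)$ for a regular neighborhood and $X(\cdot)$ for the exterior in $S^3$. Throughout, $V\subset S^3$ is a genus two handlebody and $N=X(V)$. Properly embedded surfaces are orientable. They are \emph{essential} if they are incompressible, $\bd$-incompressible and not $\bd$-parallel.

A \emph{curve} on a surface is simple, closed and essential. Curves are always placed in pairwise minimal position. We write $i(x,y)$ and $x\cdot y$ for geometric and algebraic intersection numbers, and call $x,y$ \emph{coherent} if $i(x,y)=|x\cdot y|$. A separating curve is coherent only with curves that it misses. The subsurface \emph{filled} by two intersecting curves is their regular neighborhood together with its complementary discs.

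For a curve $b\subset\bd N$, let $N[b]$ be the result of attaching a 2-handle along $b$. Call $b$ \emph{solid} if $N[b]$ is a solid torus. Solid curves are nonseparating, but need not be meridians of $V$. We write $N[b]=N\cup C_b$, where the compression body $C_b$ is the union of an outer collar of $\bd N$ and the 2-handle. The curves bounding discs in $C_b$ are $b$ and, when $b$ is nonseparating, the boundaries of the once-punctured tori containing $b$.

\begin{definition}
A \emph{Brunnian pair} for $V$ is a pair $b,b'$ of disjoint nonparallel solid meridians, where $N$ is required to be $\bd$-irreducible. This is the hypothesis of Theorem \ref{two unknots}. The pair is \emph{exceptional} if Conclusion (2) holds. An essential annulus $Q\subset N$ is of \emph{handcuff type} if some separating meridian of $V$ misses $b\cup b'\cup\bd Q$.
\end{definition}

Such a meridian separates $b$ from $b'$. Hence no boundary component of an annulus of handcuff type meets both. Note also that the classes of $b$ and $b'$ form a basis of $H_1(N)$.

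\begin{notation}\label{parallel}
Suppose the boundary components of an essential annulus $Q\subset N$ cobound an annulus $A\subset\bd N$. Let $c$ be the core of $A$ and let $F$ be the closure of $\bd N\setminus A$. The torus $Q\cup A$ bounds a submanifold $U\subset N$. Let $N_Q$ be the closure of $N\setminus U$, so that $\bd N_Q=F\cup Q$. Either $U$ is a nontrivial knot exterior, or it is a solid torus around which $c$ winds $r\geq2$ times. When $N$ is $\bd$-irreducible, $F$ is incompressible in $N_Q$.
\end{notation}

\section{Outline}

Section \ref{basic} collects elementary facts and verifies the properties of $\Theta$. In Section \ref{sutured} we use Taylor's sutured manifold theorem to show that a solid curve is coherent with each boundary component of an essential annulus, and with every other solid curve.

Section \ref{specific} begins the case analysis. When the components of $\bd Q$ are not parallel, twisting along $Q$ produces new solid curves, and coherence restricts their position. When they are parallel and $F$ compresses in both $C_b$ and $C_{b'}$, we reduce to a computation in the genus two Heegaard splitting of $S^3$. This is where $\Theta$ arises.

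Section \ref{EM} treats the remaining annuli by re-embedding $N$ in $S^3$ so that they become annuli of Eudave-Mu\~noz type. Section \ref{proofs} assembles the proofs.

The idea of combining Taylor's theorem with the classification in \cite{KO,KOW} comes from \cite{CT}. We do not use the main theorem of \cite{CT}, so the atoroidal case is reproved along the way. In particular, our argument covers boundary curves that meet the three meridians $p+q$, $p$ and $q$ times with $p,q>0$. Taylor's inequality by itself does not exclude these.

\section{Basic Properties}\label{basic}

\begin{theorem}[Ozawa--Tsutsumi \cite{OT}]\label{OT}
If an embedding of a planar graph is nontrivial and all its proper subgraphs are trivial, then its exterior is $\bd$-irreducible.
\end{theorem}

In the proofs we need this only for $\theta$-curves. It shows that any two edge meridians of a Brunnian $\theta$-curve form a Brunnian pair.

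\begin{lemma}\label{ball}
A nontrivial knot exterior $M$ in the interior of a solid torus lies in a ball.
\end{lemma}

\begin{proof}
The torus $\bd M$ compresses, necessarily outside $M$. The union of $M$ and a neighborhood of the compressing disc is bounded by a sphere.
\end{proof}

\begin{lemma}\label{words}
Let $c$ be a curve on the boundary of a genus two handlebody. Suppose that in some basis $u,v$ of the fundamental group it represents $u^{p_1}v^{q_1}\cdots u^{p_n}v^{q_n}$, with $n\geq 1$, all $p_j\neq0$ and all $|q_j|\geq2$. If $c$ misses a meridian, then all $|p_j|=1$ and any two of the $q_j$ differ by at most one.
\end{lemma}

\begin{proof}
The curve is conjugate into a proper free factor, so it is a power of a primitive element. The conclusion is the standard description of cyclically reduced primitive words \cite{CMZ}.
\end{proof}

\begin{lemma}\label{gluing}
Let $A$ be a nonseparating annulus in a genus two boundary component of a 3-manifold $Y$, and suppose the rest $F$ of that component is incompressible. Glue $U$ to $Y$ along $A$, where $U$ is a nontrivial knot exterior in which $A$ is incompressible, or a solid torus around which $A$ winds at least twice. Then no disc in $Y$ meets the core of $A$ exactly once. Moreover, $A$ is essential in $Y\cup U$, and the genus two boundary component $F\cup(\bd U\setminus A)$ of $Y\cup U$ is incompressible.
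\end{lemma}

\begin{proof}
If a disc met the core of $A$ once, banding two copies of it along that core would give a compressing disc for $F$. There is no such disc in $U$ either. So $A$ is incompressible and $\bd$-incompressible to both sides. By innermost circle and outermost arc arguments, a compressing disc for the genus two component could be chosen to miss $A$. It would then compress $F$ in $Y$ or $\bd U\setminus A$ in $U$, which is impossible.
\end{proof}

The next observation is the reason that essential tori cause no trouble.

\begin{lemma}\label{handlebody}
Suppose $V$ has a Brunnian pair $b,b'$. In Notation \ref{parallel}, if $U$ is a solid torus and $N_Q$ is $\bd$-reducible, then $N_Q$ is a handlebody.
\end{lemma}

\begin{proof}
Cutting $N_Q$ along a compressing disc gives one or two knot exteriors. Suppose that one of them, $M$, is not a solid torus. The map $H_1(M)\to H_1(N_Q)$ is injective. Since $H_1(Q)\to H_1(U)$ is injective, the Mayer--Vietoris sequence shows that $H_1(N_Q)\to H_1(N)$ is injective too. However, $H_1(N)\cong H_1(N[b])\oplus H_1(N[b'])$, and by Lemma \ref{ball} the group $H_1(M)\cong\Z$ maps trivially to both summands. This is a contradiction.
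\end{proof}

\begin{lemma}\label{example}
The meridians $b,b'$ of the two edges of the torus knot in $\Theta$ form a Brunnian pair. The Heegaard torus meets $X(\Theta)$ in an essential annulus $Q$ with parallel boundary components. For this annulus, $U$ is a solid torus, $r=3$ and $i(c,b)=i(c,b')=1$.
\end{lemma}

\begin{proof}
The interior of each of the two edges meets $\bd D$ in one point, at $x=\frac34$ or $x=\frac14$. Push $\psi$ onto the half of $\bd D$ that misses this point. The union of the edge and $\psi$ becomes a simple closed curve of class $(1,2)$ on the Heegaard torus, so it is an unknot.

One side of $Q$ is a solid torus with $r=3$. The other is a handlebody, cut into a ball by the two halves of $D$. The core of $Q$ crosses $\bd D$, always in the same direction, at $x=\frac18,\frac78,\frac58,\frac38$ in this order. So it represents $u^2v^2$ in the dual basis. By Lemmas \ref{words} and \ref{gluing}, $Q$ is essential and $X(\Theta)$ is $\bd$-irreducible.
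\end{proof}

\section{Sutured Manifold Theory}\label{sutured}

In this section, $N$ is any $\bd$-irreducible exterior of a genus two handlebody in $S^3$. If $\gamma$ consists of three nonseparating curves cutting $\bd N$ into two pairs of pants, then $(N,\gamma)$ is a taut sutured manifold \cite[Lemma 4.1]{T2}. The following is therefore a special case of a theorem of Taylor \cite{T1}, as stated in \cite[Theorem 2.1]{T2}.

\begin{theorem}[Taylor]\label{Taylor}
Let $\gamma$ be as above, let $b$ be a component of $\gamma$, and let $\beta\subset N[b]$ be the cocore of the 2-handle. Let $P\subset N$ be a surface without sphere or disc components that meets $\gamma$ minimally and meets $b$. Then one of the following holds:
\begin{enumerate}
\item $P$ has a compressing disc, or there is a disc with interior disjoint from $P$ whose boundary is the union of an arc in $P$ and a subarc of $b$.
\item $N[b]$ has a lens space summand.
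\item For any nonzero $y\in H_2(N[b],\bd N[b])$, the arc $\beta$ can be properly isotoped off a taut (in particular, incompressible) surface representing $\pm y$.
\item $-2\chi(P)+|\bd P\cap\gamma|\geq2|\bd P\cap b|$.
\end{enumerate}
\end{theorem}

The choice of sutures and the count in the next proof are taken from \cite[Section 4]{T2}.

\begin{lemma}\label{waves}
Let $b$ be a solid curve and let $P\subset N$ be a connected essential surface with boundary. Then at most $-\chi(P)$ components of $\bd P$ fail to be coherent with $b$. In particular, each boundary component of an essential annulus is coherent with $b$.
\end{lemma}

\begin{proof}
The arcs of $\bd P\setminus\nbhd(b)$ form a graph on the torus $\bd N[b]$ with two vertices, each of valence $\mu=|\bd P\cap b|$. There is the same number $L$ of loops at each vertex. A component of $\bd P$ that is not coherent with $b$ contributes a loop at each vertex. So it suffices to assume $L\geq1$ and prove $L\leq-\chi(P)$.

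No loop bounds a disc without a vertex inside, by minimal position. No loop bounds a disc containing the other vertex, since the loops at that vertex would then bound discs of the first kind. Hence all the loops are essential and have the same slope. Each vertex lies, with its loops, in an annulus. The remaining $\mu-2L$ edges are spanning arcs of the two complementary annuli. Let $\gamma$ be the union of $b$ and the cores of those two complementary annuli. Then $\gamma$ is as in Theorem \ref{Taylor}, and $|\bd P\cap\gamma|\leq2\mu-2L$.

Conclusion (1) of that theorem fails because $P$ is essential, $N$ is $\bd$-irreducible and $\bd P$ meets $b$ minimally. Conclusion (2) fails in a solid torus. An incompressible surface representing a nonzero class in a solid torus has a meridian disc as a component, so Conclusion (3) would make $N$ $\bd$-reducible. Thus Conclusion (4) holds, and it gives $L\leq-\chi(P)$.
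\end{proof}

\begin{lemma}\label{coherent}
If $b$ is solid and $x$ is a curve such that $N[x]$ is $\bd$-reducible, then $x$ and $b$ are coherent.
\end{lemma}

\begin{proof}
We first find an essential planar surface, in the manner of \cite{SW,T2}. Call a simple closed curve on $\bd N$ \emph{null} if it is null-homotopic in $C_x$. Consider connected planar surfaces in $N$ with exactly one boundary component that is not null. A compressing disc of $N[x]$ provides one. Choose such a surface $P$ with $|\bd P|$ minimal. It is not a disc, as $N$ is $\bd$-irreducible. Its boundary components are essential in $\bd N$, since otherwise we could cap one off.

If $P$ compressed, the piece containing the non-null component would contradict minimality. So would the result of a $\bd$-compression along an arc joining distinct boundary components. A $\bd$-compression along an essential arc from a component $z$ to itself gives two planar surfaces, each with fewer boundary components than $P$. The curve $z$ is a band sum of the two new curves. If $z$ is not null, then one of the new curves is not null. If $z$ is null, then both or neither are null. In each case one of the two surfaces has exactly one non-null boundary component, contradicting minimality. Hence $P$ is essential.

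The surface $P$ has $1-\chi(P)$ null boundary components. By Lemma \ref{waves}, one of them is coherent with $b$. If it is parallel to $x$, we are done. Otherwise it bounds a once-punctured torus containing $x$ and, being separating, it misses $b$. Then $b$ either misses $x$ or lies with $x$ in a once-punctured torus. In both cases they are coherent.
\end{proof}

\begin{corollary}\label{complements}
Let $\Gamma,\Gamma'$ be Brunnian $\theta$-curves. Suppose a homeomorphism $h\colon X(\Gamma')\to X(\Gamma)$ takes each edge meridian of $\Gamma'$ to a curve that is null-homologous in $\nbhd(\Gamma)$. Then $h$ extends to a homeomorphism $(S^3,\Gamma')\to(S^3,\Gamma)$.
\end{corollary}

\begin{proof}
The three images are solid curves having algebraic intersection number zero with each edge meridian of $\Gamma$. By Lemma \ref{coherent}, they miss those meridians, so they are isotopic to them. Extend $h$ over the meridian discs and then over the two remaining balls.
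\end{proof}

\section{Specific Annulus Configurations}\label{specific}

In this section and the next, $b,b'$ is a Brunnian pair for $V$, and $Q\subset N$ is an essential annulus with boundary $c_1\cup c_2$. By Lemma \ref{waves}, each $c_j$ is coherent with $b$ and with $b'$.

\subsection{$\bd Q$ misses $b$ and $b'$}

\begin{lemma}\label{missing}
If $\bd Q$ misses $b\cup b'$, then $c_1$ and $c_2$ are parallel separating meridians. In particular, $Q$ is of handcuff type.
\end{lemma}

\begin{proof}
Since $b$ and $b'$ cut $V$ into a ball, $c_1$ and $c_2$ bound disjoint discs in $V$. These complete $Q$ to a sphere, so they are homologous mod 2 in $(V,\bd V)$. In genus two this forces them to be parallel. Then $U$ is the exterior of an arc in a ball, and the arc is knotted because $Q$ is essential. Suppose $c$ is nonseparating. Then it is a meridian of at least one of the solid tori obtained by cutting $V$ along $b$ or along $b'$. The core of that solid torus has a nontrivial connected summand, which is a contradiction.
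\end{proof}

\subsection{The components of $\bd Q$ are not parallel}

\begin{proposition}\label{nonparallel}
If $c_1$ and $c_2$ are not parallel, then $Q$ is of handcuff type.
\end{proposition}

\begin{proof}
\textbf{Claim 1:} Each of $b,b'$ meets at most one of $c_1,c_2$.

Let $\tau\colon N\to N$ be the twist along $Q$. On $\bd N$ it is the product of Dehn twists of opposite signs about $c_1$ and $c_2$. Put $\mu_j=i(b,c_j)=|b\cdot c_j|$. For $k>2$,
\[
|b\cdot\tau^k(b)|=k\,|\mu_1^2-\mu_2^2|
\qquad\text{and}\qquad
i(b,\tau^k(b))\geq(k-2)(\mu_1^2+\mu_2^2).
\]
The inequality is the standard estimate for multitwists \cite[Lemma 4.2]{Ivanov}. The curve $\tau^k(b)$ is solid, so the two left sides are equal by Lemma \ref{coherent}. Letting $k\to\infty$ gives $\mu_1\mu_2=0$. The same argument applies to $b'$.

\textbf{Claim 2:} Neither $c_j$ meets both $b$ and $b'$.

Suppose $c_1$ does. By Claim 1, $c_2$ misses both. Since $c_2$ misses $c_1$, it is not parallel to $b$ or $b'$, and it is not separating. So $b,b',c_2$ are the meridians of the edges $e,e',e''$ of a $\theta$-curve spine of $V$. Capping off $Q$ along $c_2$ gives a disc in $X(e\cup e')$ that has boundary $c_1$ and meets $e''$ once. As $c_1\cdot b\neq0$, the curve $c_1$ is a longitude of $e\cup e'$. By coherence it meets each of $b,b'$ once.

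Push $c_1$ slightly into $V$ to get a knot $J$. It is a meridian of the unknot $K=e'\cup e''$, so $J\cup K$ is a Hopf link. Let $B$ be the strip between $e'$ and the part of $J$ running alongside it. Then $V$ is a regular neighborhood of $J\cup K\cup B$, and band surgery along $B$ turns $J\cup K$ into the unknot $e\cup e''$.

Hirasawa and Shimokawa proved that if a band surgery compatible with orientations increases the maximal Euler characteristic of a Seifert surface, then the band lies in a Seifert surface of maximal Euler characteristic for the original link (\cite[Theorem 1.6]{HS}; see \cite[Theorem 6.6]{DMM} for this formulation). So the core of $B$ is a spanning arc of a Hopf annulus. Then $N$ is the complement of a vertical arc in $T^2\times I$, which is a handlebody. This contradicts $\bd$-irreducibility and proves Claim 2.

By Lemma \ref{missing}, we may assume that $c_1$ meets $b$. By the claims, the subsurface $S$ filled by $b\cup c_1$ misses $b'$ and $c_2$. It has positive genus because $b\cdot c_1\neq0$. If $S$ is a once-punctured torus, then $\bd S$ is the required meridian. Otherwise $S=\bd N\setminus\nbhd(b')$ and $c_2$ is parallel to $b'$. Then $c_1$ bounds a meridian disc of the solid torus $N[b']$, so $i(b,c_1)=|b\cdot c_1|=1$. This makes $S$ a once-punctured torus after all.
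\end{proof}

\subsection{The components of $\bd Q$ are parallel, and $F$ compresses in $C_b$ and $C_{b'}$}

We use Notation \ref{parallel}. If $c$ meets $b$, then $F$ compresses in $C_b$ exactly when $b$ and $c$ lie in a common once-punctured torus.

\begin{proposition}\label{sporadic}
Suppose that $F$ compresses in both $C_b$ and $C_{b'}$. Then either $Q$ is of handcuff type, or $i(c,b)=i(c,b')=1$ and the pair $b,b'$ is exceptional.
\end{proposition}

The heart of the proof concerns an arc with two unknotted closures, a situation studied by Taylor in \cite{T3}. Our arc turns out to be $\bd$-parallel, and we must then find its exact position relative to $Q$.

\begin{proof}
If $c$ misses both $b$ and $b'$, apply Lemma \ref{missing}. If it meets exactly one of them, the two curves fill a once-punctured torus, whose boundary shows that $Q$ is of handcuff type. So assume that $b\cup c$ and $b'\cup c$ fill once-punctured tori $T$ and $T'$.

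\textbf{Claim 1:} $i(c,b)=i(c,b')=1$.

Each arc of $b'\cap T$ misses $b$, and so meets $c$ in $i(c,b)$ points. Thus $i(c,b)$ divides $i(c,b')$. By symmetry the two numbers are equal, and each of $b'\cap T$ and $b\cap T'$ is a single arc. Then $T\cup\nbhd(b')$ is a twice-punctured torus containing $T'$, and its complement is an annulus with core a meridian $d$.

Cutting $V$ along $d$ gives a solid torus $W$ with meridian $b$. We regard the two copies of the disc bounded by $d$ as marked points $d_\pm\in\bd W$. Outside $T$ there is an arc $\varepsilon$ joining the marked points that meets $b'$ once and misses $b\cup c$. Outside $T'$ there is an arc $\varepsilon'$ joining them that meets $b$ once and misses $b'\cup c$. The cycle $\varepsilon\cup\varepsilon'$ misses $c$, so it is homologous in $\bd W$ to a multiple of $c$. It meets $b$ once, so $|c\cdot b|=1$. This proves Claim 1.

We may now take $\ell=\varepsilon\cup\varepsilon'$ to be the core of the annulus $\bd W\setminus A$. It is a longitude of $W$. Let $\psi$ be the core of the 1-handle $V\setminus W$. Then $V$ is isotopic to a regular neighborhood of the $\theta$-curve $\ell\cup\psi$, with $b,b',d$ the meridians of $\varepsilon',\varepsilon,\psi$ respectively. In particular, $\psi\cup\varepsilon$ and $\psi\cup\varepsilon'$ are unknots. We will show that $\ell\cup\psi$ is $\Theta$.

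\textbf{Claim 2:} $U$ is a solid torus.

The separating meridian $\bd T$ cuts off a solid torus $W_0\subset V$ with longitude $c$, so $W_0\cup U\cong U$. If this is a nontrivial knot exterior, then by Lemma \ref{ball} it misses a meridian disc of $N[b]$. Hence $N[\bd T]$ is $\bd$-reducible. But $\bd T$ is separating and meets $b'$, contradicting Lemma \ref{coherent}. This proves Claim 2.

Thus $W^+=W\cup U$ is a solid torus, and $V^+=V\cup U$ is a genus two handlebody with exterior $N_Q$. Identify $\T=\bd W^+$ with $\R^2/\Z^2$ so that vertical circles are meridians of $W^+$ and
\[
\ell(t)=(t,\,st/r),\qquad 0\leq t\leq r,
\]
where $\gcd(r,s)=1$. We are still free to change $s$ by a multiple of $r$, by shearing. The core $\bar c$ of $Q$ is the line parallel to $\ell$ halfway across $\T\setminus\ell$. Arrange that $d_+=\ell(0)$, $d_-=\ell(t)$ and $\varepsilon=\ell([0,t])$. The value of $t\in(0,r)$ is immaterial. We identify the pictures for different values by sliding $d_-$ along $\ell$.

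When $j-1<t<j$ for an integer $j$, there are two isotopy classes of vertical circles in $\T\setminus\{d_\pm\}$. They meet $\varepsilon$ in $j-1$ and $j$ points; call them $a_{j-1}$ and $a_j$. For $0<j<r$ the two descriptions of $a_j$ agree, since for $t$ near $j$ both give the circle $x=\frac12$. The disc bounded by $a_j$ has algebraic intersection number $j$ with $\psi\cup\varepsilon$. So $a_0,\dots,a_r$ are distinct nonseparating meridians of $V^+$. They are disjoint from $d$ and not parallel to it, and consecutive ones are disjoint. Since $a_0$ misses $\varepsilon$ and $a_r$ misses $\varepsilon'$, the manifolds $N_Q[a_0]=X(\psi\cup\varepsilon)$ and $N_Q[a_r]=X(\psi\cup\varepsilon')$ are solid tori.

\textbf{Claim 3:} $N_Q$ is a handlebody, and $d,a_0,\dots,a_r$ are all solid curves for $N_Q$.

Let $G$ be the link of $d$ in the nonseparating disc complex of $V^+$. Its vertices are the other nonseparating meridians missing $d$, and its edges join disjoint ones. It is a tree \cite{Cho,CM}, and $a_0,\dots,a_r$ is an embedded path in it. As $r\geq2$, the curves $a_0$ and $a_r$ intersect. Being meridians, they have algebraic intersection number zero. By Lemma \ref{coherent}, $N_Q$ cannot be $\bd$-irreducible. By Lemma \ref{handlebody}, it is a handlebody.

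So $V^+\cup N_Q$ is a Heegaard splitting of $S^3$. The solid meridians of $V^+$ are the boundaries of the \emph{primitive} discs, those meeting some disc of $N_Q$ in one point \cite{Gordon}. Cho \cite{Cho} proved that if two primitive discs intersect minimally and nontrivially, then both discs obtained by surgering the first along an outermost subdisc of the second are primitive.

Surger the disc of $a_0$ along that of $a_r$. The two new discs and the old one are disjoint and pairwise nonparallel, and all miss $d$. So one of the new discs is that of $d$, which is therefore primitive. The other is a primitive vertex of $G$, adjacent to $a_0$, with fewer intersections with $a_r$. Repeating this gives a path of primitive vertices from $a_0$ to $a_r$. Since $G$ is a tree, the path contains every $a_j$. This proves Claim 3.

\textbf{Claim 4:} After a shear, there is an integer $n$ such that the numbers $w_j=sj-rn$ satisfy $2\leq|w_j|\leq r-1$ for $1\leq j\leq r-1$.

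For $1\leq j\leq r$, the curves $d,a_{j-1},a_j$ are the edge meridians of a $\theta$-curve spine of $V^+$. Its cycles are unknots and its exterior is a handlebody, so it is planar by Theorem \ref{OT}. Its faces give three disjoint nonseparating discs in $N_Q$. Each misses one of the three curves and meets the other two once.

In a genus two handlebody, at most one nonseparating disc misses a given curve that is not null-homotopic. Indeed, given two, outermost arc surgery yields two disjoint nonparallel ones, and these cut the handlebody into a ball. So there are well-defined discs $E$, missing $d$, and $E_j$, missing $a_j$, which do not depend on the triple used to find them.

The curve $\bd E$ is a longitude of $W^+$. Shear so that it is homologous in $\T$ to a horizontal circle. The curve $\bd E_j$ gives an arc $\eta_j\subset\T$ from $d_+$ to $d_-$. As $\eta_j$ misses $a_j$, the cycle $\varepsilon-\eta_j$ has class $(j,n_j)$ for some integer $n_j$. The cycle $\eta_{j-1}-\eta_j$ misses $\bd E$, so $n_j=n$ is independent of $j$.

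Fix $1\leq j\leq r-1$ and put $t=j$. The marked points divide the circle $x=0$ into two vertical segments. The curves $a_{j-1}$ and $a_{j+1}$ are the two perturbations of this circle that pass on opposite sides of the two marked points. They meet each other twice, and each meets each segment once. Give them slopes $0$ and $\infty$ in the four-punctured sphere $\T\setminus(a_j\cup\{d_\pm\})$. An arc from $d_+$ to $d_-$ is determined by its slope $p/q$, and meets these curves $|p|$ and $|q|$ times. So exactly two such arcs meet each curve once, namely the vertical segments. Hence $\eta_j$ is one of them.

The displacement of $\eta_j$ is $(j,sj/r)-(j,n)=(0,w_j/r)$. Thus $0<|w_j|<r$, and $E_j$ meets $\bar c$ in $|w_j|$ points. Since $Q$ is $\bd$-incompressible, $|w_j|\neq1$. This proves Claim 4.

Claim 4 forces $r\geq3$. The numbers $w_1,\dots,w_{r-1}$ represent all the nonzero residues mod $r$. The residues $1$ and $-1$ must be represented by $1-r$ and $r-1$. These are the extreme permitted values, so they are the two ends of the arithmetic progression $(w_j)$. Therefore
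\[
(r-2)|s|=2(r-1),
\]
and $(r,|s|)$ is $(3,4)$ or $(4,3)$. In the second case $w_2=(w_1+w_3)/2=0$, which is not permitted. After a reflection, we have $r=3$, $s=4$, $w_1=-2$ and $n=2$.

Slide $d_-$ from $t=1$ to $t=\frac32$. Then $d_-=(\frac12,0)$, and $\eta_1$ becomes the horizontal segment from $(0,0)$ to $(\frac12,0)$. The exterior $N_Q[d]$ of $W^+$ is a solid torus with meridian disc $E$, so horizontal circles bound discs in it. The disc $E_1$ shows that $\psi$ is parallel in this solid torus to $\eta_1$. Thus $\ell\cup\psi$ is $\Theta$, and the pair is exceptional.
\end{proof}

\section{Annuli of Eudave-Mu\~noz Type}\label{EM}

It remains to consider annuli with parallel boundary components for which $F$ is incompressible in $C_b$ or $C_{b'}$. An annulus is \emph{characteristic} if it belongs to the JSJ decomposition of $N$ along annuli and tori. The following statement combines \cite[Theorem 3.3]{KO}, which rests on work of Gordon and Luecke \cite{GL}, with \cite[Theorem 4.3]{KOW}. In the language of those papers, $Q$ has Type 4-1 and the handlebody knot has type K or M.

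\begin{theorem}[Koda--Ozawa, Koda--Ozawa--Wang]\label{KOW}
Suppose the exterior $N$ of a genus two handlebody $V^*\subset S^3$ is $\bd$-irreducible and atoroidal. Let $Q\subset N$ be an essential annulus with parallel boundary components such that $F$ is incompressible in $V^*$. Then $U$ is a solid torus, $r=2$, and $Q$ is not characteristic. Moreover, $N$ has one of the following forms:
\begin{enumerate}
\item[(K)] $N=Z\cup U_1$, where $Z$ is an $I$-bundle over a once-punctured Klein bottle;
\item[(M)] $N=Z\cup U_1\cup U_2$, where $Z$ is an $I$-bundle over a once-punctured M\"obius band.
\end{enumerate}
Here each $U_j$ is a solid torus, attached to $Z$ along a component $Q_j$ of the vertical boundary. The annulus $Q_j$ is characteristic and winds $r_j\geq2$ times around $U_j$.
\end{theorem}

The conclusions depend only on $N$ and $Q$, so we may choose any embedding of $N$ in $S^3$ whose complement is a handlebody.

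\begin{proposition}\label{reembed}
Let $b,b'$ be a Brunnian pair, and let $Q$ have parallel boundary components. If $F$ is incompressible in $C_b$, then the conclusions of Theorem \ref{KOW} hold.
\end{proposition}

\begin{proof}
The curve $c$ meets $b$, and does so coherently. In particular, it is nonseparating. Let $H$ be the solid torus $N[b]=N_Q\cup U\cup C_b$.

\textbf{Claim 1:} $U$ is a solid torus and $N_Q$ is a handlebody.

If $U$ is not a solid torus, then $\bd U$ has a compressing disc in $N_Q\cup_F C_b$. Arrange that its boundary meets $\bd F$ minimally. Since $F$ is incompressible to both sides, we may assume the disc meets $F$ only in arcs. There is at least one arc, as otherwise the boundary of the disc would be parallel to $c$. An outermost arc cuts off a disc in $N_Q$ or $C_b$ meeting the core of $Q$ or $A$ once. This contradicts Lemma \ref{gluing}.

The genus two surface $\bd N_Q$ compresses in $H$. By Lemma \ref{gluing}, it does not compress in $C_b\cup U$. So $N_Q$ is $\bd$-reducible, and Lemma \ref{handlebody} applies.

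\textbf{Claim 2:} $N$ is atoroidal.

By Claim 1, an essential torus must meet $Q$. Make the intersection minimal, and let $B$ be a component of the part of the torus in $N_Q$. It is an incompressible annulus, and $\bd B$ bounds a subannulus $B'\subset Q$. In the handlebody $N_Q$, the annulus $B$ $\bd$-compresses along some arc $\delta\subset\bd N_Q$. If $\delta\subset B'$, then $B$ is parallel to $B'$, contradicting minimality. Otherwise the $\bd$-compression gives a disc with the same boundary as the once-punctured torus $\nbhd(B'\cup\delta)$. This disc misses the core of $Q$, so $F$ compresses in $N_Q$. That is a contradiction too.

\textbf{Claim 3:} $N$ is the exterior of a handlebody $V^*\subset S^3$ in which $F$ is incompressible.

Let $\lambda$ be the meridian slope of $H$, and put $\mu=i(b,c)$. We have $\pi_1(C_b)=\langle u\rangle*\pi_1(\bd H)$, with $u$ dual to the disc bounded by $b$. By coherence, $c=ug_1\cdots ug_\mu$, where the elements $g_j\in\pi_1(\bd H)=\Z^2$ correspond to the arcs of $c\setminus\nbhd(b)$.

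Fill $C_b$ along a slope $\sigma\subset\bd H$ meeting $\lambda$ once. The result is a handlebody $V^*$ with $N\cup V^*=S^3$, and in it
\[
c=uv^{\sigma\cdot g_1}\cdots uv^{\sigma\cdot g_\mu}.
\]
By a change of basis, we may add the same large integer to all the exponents of $v$. If some $g_j-g_k$ is not a multiple of $\lambda$, choose $\sigma$ with $|\sigma\cdot(g_j-g_k)|\geq2$. Then $F$ is incompressible in $V^*$ by Lemma \ref{words}.

So assume that all the differences are multiples of $\lambda$. Each is represented by a simple closed curve made of two of the arcs, and so is $0$ or $\pm\lambda$. Hence the arcs fall into at most two parallel families in $\bd H$. If there were only one, $b\cup c$ would lie in a once-punctured torus and $F$ would compress in $C_b$. So there are two, and $\mu\geq2$. There is then a curve $k\subset F$ that misses $b$ and has slope $\lambda$ on $\bd H$.

We show that $k$ is solid. Filling $N[k]$ with a solid torus $R$ of meridian $b$ gives $S^1\times S^2$. The submanifold $R\cup_AU$ is Seifert fibered over the disc with exceptional fibers of orders $\mu,r\geq2$, so it is $\bd$-irreducible. Its complement $N_Q[k]$ must therefore be $\bd$-reducible. Thus $N_Q[k]$ is a solid torus, or the connected sum of a solid torus with $S^1\times S^2$. The latter is impossible, since $k$ is nontrivial in the rank two free group $\pi_1(N_Q)$, which is Hopfian. Since $\pi_1(S^1\times S^2)$ is cyclic, the meridian of $N_Q[k]$ meets a regular fiber exactly once. The core of $Q$ is such a fiber, so $N[k]=N_Q[k]\cup_QU$ is a solid torus.

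By Lemma \ref{coherent}, $i(k,b')=|k\cdot b'|=1$. The separating meridian $a=\bd\nbhd(k\cup b')$ misses $b$. So $N[a]$ is the exterior of a link of two unknots $K,K'$ with meridians $b,b'$, and $k$ is the preferred longitude of $K'$. Since $H_1(N[k])\cong\Z$, we have $\lk(K,K')=\pm1$. Gabai \cite{Gabai} proved that a knot in a solid torus that does not lie in a ball, and has a nontrivial surgery yielding a solid torus, is a closed braid. Applied to $K'\subset X(K)$, this shows that $K\cup K'$ is the Hopf link. Thus $N[a]\cong T^2\times I$.

The curve $c$ meets $a$, because $a$ bounds a disc in $C_b$. The arcs of $c\setminus a$ have finitely many slopes in $T^2$. Choose slopes $\sigma,\sigma'$ that meet each other once and meet each of those slopes at least twice. Consecutive late convergents of an irrational number will do. Filling the two ends of $N[a]$ along $\sigma$ and $\sigma'$ gives $S^3$. The complement of $N$ is a handlebody $V^*$ in which $c=u^{p_1}v^{q_1}\cdots u^{p_n}v^{q_n}$, with every exponent of absolute value at least two. Lemma \ref{words} completes the proof of Claim 3.

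By Claims 2 and 3, Theorem \ref{KOW} applies.
\end{proof}

\begin{proposition}\label{books}
If $N$ has the form (K) or (M) of Theorem \ref{KOW}, then every Brunnian pair $b,b'$ for $V$ is exceptional.
\end{proposition}

\begin{proof}
Suppose the pair is not exceptional. The annuli $Q_j$ are characteristic. So by Proposition \ref{reembed}, the surface $F$ associated with each $Q_j$ compresses in both $C_b$ and $C_{b'}$. By Proposition \ref{sporadic}, each $Q_j$ is of handcuff type. Hence the core $z_j$ of the annulus $U_j\cap\bd N$ meets at most one of $b,b'$.

On the other hand, $b$ meets some $z_j$. To see this, kill the $z_j$ in $\pi_1(N)$. The quotient is $\pi*\Z/r_1$ in case (K), with $\pi$ the Klein bottle group, and $\Z/2*\Z/r_1*\Z/r_2$ in case (M). If $b$ missed every $z_j$, it would be conjugate into the first factor. Since $\pi$ has noncyclic abelianization, $\pi_1(N[b])\cong\Z$ would in either case map onto a nontrivial free product, which is impossible. Likewise $b'$ meets some $z_j$.

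So we are in case (M), and we may assume that $z_1$ meets only $b$ and $z_2$ meets only $b'$. The pairs $b\cup z_1$ and $b'\cup z_2$ fill disjoint once-punctured tori. Cutting $V$ along the meridian between them gives solid tori with cores $K_1,K_2$ and meridians $b,b'$. Let $m=\lk(K_1,K_2)$, and let $z_j$ wind $p_j\neq0$ times along $K_j$. In the basis $b,b'$ of $H_1(N)$,
\[
[z_1]=(n_1,\,p_1m),\qquad[z_2]=(p_2m,\,n_2),\qquad\gcd(n_j,p_j)=1.
\]
Let $y_j$ be the core of $U_j$, oriented so that $[z_j]=r_j[y_j]$.

The annulus $Q_1$ is properly embedded in the solid torus $N[b']$. It is incompressible there, since otherwise $U_1$ and a compressing disc would form a punctured lens space. So it is $\bd$-parallel, necessarily on the side away from $U_1$. Hence $y_1$ generates $H_1(N[b'])$ and $n_1=\pm r_1$. Similarly $n_2=\pm r_2$. It follows that $\gcd(p_j,r_j)=1$ and that $r_j$ divides $m$.

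The quotient $H_1(N)/\langle y_1,y_2\rangle$ is $H_1(\R P^2)=\Z/2$. So the determinant of $[y_1],[y_2]$ is $\pm2$. Since $r_1r_2\lk(y_1,y_2)=\lk(z_1,z_2)=p_1p_2m$, this gives
\[
m\cdot\lk(y_1,y_2)=\frac{p_1p_2m^2}{r_1r_2}\in\{\pm1,\pm3\}.
\]
As $r_1,r_2\geq2$ both divide $m$, we get $r_1=r_2=|m|=3$ and $|p_1p_2|=3$. This contradicts $\gcd(p_j,r_j)=1$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{two unknots}]
The annulus in Lemma \ref{example} is not of handcuff type, so the two conclusions exclude each other. Suppose the pair is not exceptional, and let $Q$ be an essential annulus. If its boundary components are not parallel, it is of handcuff type by Proposition \ref{nonparallel}. If they are parallel, Propositions \ref{reembed} and \ref{books} show that $F$ compresses in both $C_b$ and $C_{b'}$. Then $Q$ is of handcuff type by Proposition \ref{sporadic}.
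\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b_1,b_2,b_3$ be the edge meridians of a Brunnian $\theta$-curve, oriented so that their sum is zero in $H_1(\bd N)$. Any two of them form a Brunnian pair.

We first show that none of these pairs is exceptional. Suppose $b_1,b_2$ is, and take the annulus of Lemma \ref{example}. It has $r=3$ and $i(c,b_1)=i(c,b_2)=1$. By Lemma \ref{waves}, $i(c,b_3)=|c\cdot b_3|$ is $0$ or $2$.

If it is $0$, then $b_3$ misses $b_1\cup b_2\cup c$, so it is the meridian of the chord $\psi$. Then $N[b_3]$ is the exterior of the $(3,4)$ torus knot, which is not a solid torus.

If it is $2$, consider the pair $b_1,b_3$. Since $r\neq2$, Proposition \ref{reembed} shows that $F$ compresses in both $C_{b_1}$ and $C_{b_3}$. The curve $c$ meets both meridians, so Proposition \ref{sporadic} gives $i(c,b_3)=1$, a contradiction.

Now suppose $Q\subset N$ is any essential annulus. By Theorem \ref{two unknots}, it is of handcuff type for all three pairs. So each component of $\bd Q$ meets at most one of the $b_j$. Its algebraic intersection numbers with them sum to zero, and it is coherent with each. It therefore misses all three. Each component of $\bd Q$ is then parallel to some $b_j$, and so is nonseparating. This contradicts Lemma \ref{missing}.
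\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} L. C. Chan Palomo and S. A. Taylor, \emph{Hyperbolic Brunnian theta curves}, arXiv:2512.14533.

\bibitem{Cho} S. Cho, \emph{Homeomorphisms of the 3-sphere that preserve a Heegaard splitting of genus two}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1113--1123.

\bibitem{CM} S. Cho and D. McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem{CMZ} M. Cohen, W. Metzler and A. Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981), 435--445.

\bibitem{DMM} A. Deruelle, K. Miyazaki and K. Motegi, \emph{Networking Seifert surgeries on knots, III}, Algebr. Geom. Topol. \textbf{14} (2014); arXiv:1311.6869.

\bibitem{Gabai} D. Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989), 1--6.

\bibitem{Gordon} C. McA. Gordon, \emph{On primitive sets of loops in the boundary of a handlebody}, Topology Appl. \textbf{27} (1987), 285--299.

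\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. \textbf{12} (2004), 417--485.

\bibitem{HS} M. Hirasawa and K. Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3445--3451.

\bibitem{Ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Involve} B. Jang, A. Kronaeur, P. Luitel, D. Medici, S. A. Taylor and A. Zupan, \emph{New examples of Brunnian theta graphs}, Involve \textbf{9} (2016), 857--875.

\bibitem{KO} Y. Koda and M. Ozawa, with an appendix by C. Gordon, \emph{Essential surfaces of non-negative Euler characteristic in genus two handlebody exteriors}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2875--2904.

\bibitem{KOW} Y. Koda, M. Ozawa and Y.-S. Wang, \emph{Essential annuli in genus two handlebody exteriors}, arXiv:2404.04503.

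\bibitem{OT} M. Ozawa and Y. Tsutsumi, \emph{Minimally knotted spatial graphs are totally knotted}, Tokyo J. Math. \textbf{26} (2003), 413--421.

\bibitem{SW} M. Scharlemann and Y.-Q. Wu, \emph{Hyperbolic manifolds and degenerating handle additions}, J. Austral. Math. Soc. Ser. A \textbf{55} (1993), 72--89.

\bibitem{T1} S. A. Taylor, \emph{Band-taut sutured manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 157--215.

\bibitem{T2} S. A. Taylor, \emph{Comparing 2-handle additions to a genus 2 boundary component}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3747--3769; arXiv:0806.1572.

\bibitem{T3} S. A. Taylor, \emph{Closures of 1-tangles and annulus twists}, arXiv:2506.11226.

\bibitem{Thurston} W. P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
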